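\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{\bf\Large Capacitary Trapping in All Dimensions:
The Order of the Best Hardy Constant
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 26D10; Secondary 31B15, 35J10, 42B25, 60J65.
\endgraf {\it Key words and phrases}. Hardy inequality, capacitary distance,
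dependence on the dimension, heat semigroup, Poisson obstacles.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
Let $n\in[3,\infty)\cap\mathbb N$ and $\alpha\in(0,1]$, and let $d_\alpha$ be
Maz'ya's capacitary distance in an open set $\Omega\subset\R^n$. Chen, Xiao,
Yang, Yuan, and Zhang proved the Hardy inequality with weight $d_\alpha^{-2}$
on every open set, with a constant of order $n^{-1}\alpha^{-2}$. We show that
the best constant valid for all open sets is comparable to
\begin{align*}
\frac1{n^3\alpha^2}+\frac1{n\alpha\log\frac1{\alpha(1-\alpha)}}+\frac1{n^2},
\end{align*}
with absolute constants, for all $n$ and all $\alpha$. This gains a factor of
order $n^2$ for small $\alpha$ and a factor of order $n$ at $\alpha=1$. The
upper bound rests on a comparison of the capacity ratio with the Gaussian
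volume of a thickened absorber, whose error is of order $1/n$ in a square-sum
sense. Tubes, Poisson obstacles, and a cylinder of codimension two give the
lower bound. We also obtain a scale-integrated Hardy inequality with an absolute
constant, and we identify the best constant at $\alpha=1$ exactly.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A particle diffusing in $\R^n$ leaves a ball of radius $r$ after a time of
order $r^2/n$. The Newtonian capacity of that ball, however, is decided in a
boundary layer of width $r/n$, which the particle crosses in a time of order
$r^2/n^2$. Estimates whose constants depend on the dimension cannot tell these
two times apart. Once they are told apart, how much energy does a state need in
order to live near an absorber of given relative capacity?

This article determines that energy up to absolute factors. Let
$n\in[3,\infty)\cap\mathbb N$, let $\Omega\subset\R^n$ be open, and let
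$F:=\R^n\setminus\Omega$. We write $P_t:=e^{t\Delta}$ for the heat semigroup on
$\R^n$ and $P_t^\Omega:=e^{-tA_\Omega}$ for the semigroup of the nonnegative
Dirichlet Laplacian $A_\Omega$. Brownian motion has generator $\Delta$, and
$\tau_\Omega$ is its exit time from $\Omega$. Functions on $\Omega$ are extended
by zero, and
\begin{align*}
\E(u):=\int|\nabla u(x)|^2\dd x.
\end{align*}

\subsection{The capacity ratio and the universal Hardy constant}

Let $\omega_n$ be the volume of the unit ball and $\kappa_n:=n(n-2)\omega_n$ its
Newtonian capacity. For $x\in\Omega$, $r\in(0,\infty)$, and $\alpha\in(0,1]$,
the \emph{capacity ratio} and the \emph{capacitary distance} are
\begin{align*}
\Theta(x,r):=\frac{\capa(\overline{F\cap B(x,r)})}{\kappa_nr^{n-2}}
\quad\text{and}\quad
d_\alpha(x):=\inf\{r\in(0,\infty):\Theta(x,r)\ge\alpha\}.
\end{align*}
The \emph{universal Hardy constant} $\HH_n(\alpha)$ is the least number such that
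\begin{align}\label{eq:H}
\int_\Omega\frac{|u(x)|^2}{d_\alpha(x)^2}\dd x\le\HH_n(\alpha)\E(u)
\end{align}
for every open $\Omega\subset\R^n$ and every $u\in C_{\rm c}^\infty(\Omega)$.

Answering a question of Maz'ya \cite[Problem~8]{MazyaProblems}, Chen, Xiao, Yang,
Yuan, and Zhang \cite[Theorem~1.3]{CXYYZ} proved that
\begin{align}\label{eq:old}
c_n\alpha^{-2}\le\HH_n(\alpha)\le C_n\alpha^{-2}.
\end{align}
Their constant $C_n$ is explicit and satisfies $nC_n\to4e$ as $n\to\infty$, while
$c_n$ is not quantified. Their proof passes through the \emph{absorption quantile}
\begin{align*}
\tau_p(x):=\inf\{t\in(0,\infty):\mathbb P_x(\tau_\Omega\le t)\ge p\},
\qquad p\in(0,1),
\end{align*}
and they show that $1/\tau_p$ is a Hardy weight with constant $2/p^2$.

\subsection{The two-parameter law and its sharpness}

Two estimates lead to the main result. The first says that the constant for
$1/\tau_p$ tends to zero as $p\to1^-$.

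\begin{theorem}\label{thm:quantile}
Let $\Omega\subset\R^n$ be open and $p\in(0,1)$. Then, for every
$u\in C_{\rm c}^\infty(\Omega)$,
\begin{align*}
\int_\Omega\frac{|u(x)|^2}{\tau_p(x)}\dd x\le\frac{64}{p^2\log\frac1{1-p}}\E(u).
\end{align*}
\end{theorem}

For small $\alpha$ we do not use quantiles, and compare capacity with Gaussian
volume instead. Call $f$ a \emph{cutoff} in $\Omega$ if
$f\in C_{\rm c}^\infty(\Omega)$ and $0\le f\le1$. Let
$\D:=\{2^j:j\in\mathbb Z\}$. Given a cutoff $f$ and $s\in\D$, define the
\emph{thickened absorber}
\begin{align}\label{eq:Fs}
F_s:=\left\{y\in\R^n:P_s^\Omega f(y)<\tfrac14\right\}\supset F.
\end{align}

\begin{theorem}\label{thm:gauss}
There exist absolute constants $C_0,C\in[1,\infty)$ with the following property.
For every open $\Omega\subset\R^n$ and every cutoff $f$ in $\Omega$, there exist
nonnegative functions $e_s\in L^2(\R^n)$, $s\in\D$, such that
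\begin{align}\label{eq:gauss}
\Theta\left(x,\sqrt{2nt}\right)\le C_0P_t\one_{F_s}(x)+e_s(x)
\end{align}
for all $s\in\D$, $t\in[s,2s]$, and $x\in\Omega$, and
\begin{align}\label{eq:error}
\sum_{s\in\D}\frac{\|e_s\|_2^2}{s}\le\frac C{n^2}\E(f).
\end{align}
\end{theorem}

The two terms in \eqref{eq:gauss} produce different powers of $\alpha$. Let
\begin{align*}
L(\alpha):=\log\frac1{\alpha(1-\alpha)}\in[\log4,\infty]
\quad\text{and}\quad
h_n(\alpha):=\frac1{n^3\alpha^2}+\frac1{n\alpha L(\alpha)}+\frac1{n^2}.
\end{align*}

\begin{theorem}\label{thm:main}
There exist absolute constants $c,C\in(0,\infty)$ such that, for all
$n\in[3,\infty)\cap\mathbb N$ and $\alpha\in(0,1]$, the following hold.
\begin{itemize}
\item[\rm(i)] If $\Omega\subset\R^n$ is open and $u\in C_{\rm c}^\infty(\Omega)$, then
\begin{align*}
\int_\Omega\frac{|u(x)|^2}{d_\alpha(x)^2}\dd x
\le C\,h_n(\alpha)\int_\Omega|\nabla u(x)|^2\dd x.
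\end{align*}
\item[\rm(ii)] For some bounded connected open set $\Omega\subset\R^n$ and some
nonzero $u\in C_{\rm c}^\infty(\Omega)$,
\begin{align*}
\int_\Omega\frac{|u(x)|^2}{d_\alpha(x)^2}\dd x
\ge c\,h_n(\alpha)\int_\Omega|\nabla u(x)|^2\dd x.
\end{align*}
\end{itemize}
\end{theorem}

Thus the best constant has four regimes. With absolute implicit constants,
\begin{align*}
\HH_n(\alpha)\sim
\begin{cases}
n^{-3}\alpha^{-2},&\alpha\in(0,n^{-2}\log n],\\[1mm]
\left(n\alpha\log\frac1\alpha\right)^{-1},&\alpha\in[n^{-2}\log n,\frac12],\\[1mm]
\left(n\log\frac1{1-\alpha}\right)^{-1},&\alpha\in[\frac12,1-e^{-n}],\\[1mm]
n^{-2},&\alpha\in[1-e^{-n},1].
\end{cases}
\end{align*}
The coefficient of $\alpha^{-2}$ as $\alpha\to0^+$ has order $n^{-3}$, and this
power of $\alpha$ takes over only below $n^{-2}\log n$. As $n\to\infty$, the upper
bound in \eqref{eq:old} has the correct order precisely when $\alpha$ stays away
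from both $0$ and $1$.

\subsection{Attractive potentials, integrated weights, and full loading}

By Theorem~\ref{thm:main}, the largest $\gamma$ for which the form of
$-\Delta-\gamma d_\alpha^{-2}$ is nonnegative on every open subset of $\R^n$ is
comparable to $\min\{n^3\alpha^2,n\alpha L(\alpha),n^2\}$.

Section~\ref{sec:further} contains two further results.
Theorem~\ref{thm:integrated} shows that
\begin{align}\label{eq:W}
W(x):=\int_0^\infty\min\left\{n\Theta(x,r),\,n^3\Theta(x,r)^2\right\}\frac{\mathrm dr}{r^3}
\end{align}
is a Hardy weight with an absolute constant. Proposition~\ref{prop:one} shows that
balls are extremal when $\alpha=1$. For $\alpha<1$ we determine the order of
$\HH_n(\alpha)$ but not its exact value.

\subsection{Relation to earlier work and plan of the proof}

Lieb \cite{Lieb} bounded the bottom of the Dirichlet spectrum by the volume
fraction of the complement in balls, and Maz'ya and Shubin \cite{MazyaShubin}
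did so with capacity. Frank and Larson \cite{FrankLarson} obtained Hardy weights
from volume fractions through Davies' inequality, and Batbold \cite{Batbold}
found the sharp form of their pointwise comparison.

The closest work is \cite{CXYYZ}, which has since been extended in two
directions. Hara \cite[Theorem~2.1]{Hara} proved $L^p$ Hardy inequalities in
which a power of the capacity ratio is integrated over all scales. For $p=2$, a
case from his earlier work quoted there, the weight is comparable to
$\int_0^\infty\Theta(x,r)^2r^{-3}\dd r$. Chen, Frank, Xiao, Yang, Yuan, and Zhang
\cite{CFXYYZ} treated fractional and higher-order $p$-energies and found the
sharp power of $\alpha$ in each fixed dimension. The capacitary inequalities in
both articles have unspecified constants depending on the dimension. We consider
only Newtonian capacity.

From \cite{CXYYZ} we take the reduction to cutoffs by Maz'ya's criterion, the
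comparison of $f$ with $P_s^\Omega f$, the control of late hitting by the heat
kernel, and the geometry of the codimension-two example. Sums over scales of
$f$ minus its regularizations also appear in \cite{Hara,CFXYYZ}. Comparing
high-dimensional averages with a semigroup is a method of Stein and Str\"omberg
\cite{SteinStromberg} and Bourgain \cite{Bourgain}. The random example is of the
crushed-ice type; compare \cite{RauchTaylor}.

One recent result is used without proof: the dimension-free weak type $(1,1)$
bound for the heat maximal operator over $t\in[1,2]$, from the preprint
\cite{LDT}. Spector and Stockdale \cite{SpectorStockdale} had earlier obtained
the bound $O(\log n)$. This input affects only the logarithm in the second
regime; see Remark~\ref{rem:input}.

Section~\ref{sec:cap} collects facts on capacity, and Section~\ref{sec:heat}
contains the semigroup estimates. Theorems~\ref{thm:quantile}, \ref{thm:gauss},
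and \ref{thm:main}(i) are proved in Section~\ref{sec:upper}. There the error in
\eqref{eq:gauss} gives the term $n^{-3}\alpha^{-2}$, and a spectral estimate for
sets that lose heat quickly gives the logarithms at both ends of the range of
$\alpha$. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(ii).

\subsection{Notation}

All constants implicit in $\lesssim$, $\gtrsim$, and $\sim$ are \emph{absolute}.
In particular, they do not depend on $n$ or $\alpha$. We set
$\inf\emptyset:=\infty$ and $1/\infty:=0$, and write $a\wedge b:=\min\{a,b\}$ and
$a_+:=\max\{a,0\}$. Test functions are real valued, $\|\cdot\|_q$ is the $L^q$
norm, and the Fourier transform is unitary with $\widehat{\Delta h}=-|\xi|^2\widehat h$.
The symbols $\mathsf S_th(x)$ and $\mathsf B_th(x)$ denote the means of $h$ over
the sphere and the ball with center $x$ and radius $\sqrt{2nt}$. On spheres,
Sobolev functions are understood as traces.

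\section{Capacities and the capacity ratio}\label{sec:cap}

Subsection~\ref{s2.1} recalls classical facts. Subsection~\ref{s2.2} bounds
$\Theta$ from above with explicit dependence on $n$.

\subsection{Classical facts}\label{s2.1}

For compact $K\subset\R^n$, the capacity $\capa(K)$ is the infimum of $\E(\varphi)$
over $\varphi\in C_{\rm c}^\infty(\R^n)$ with $\varphi\ge1$ on $K$. Compactly
supported Lipschitz functions give the same infimum. The function $\Theta$ is
Borel and $d_\alpha$ is Lebesgue measurable, by \cite[Lemma~2.7]{CXYYZ} and its
proof. Clearly $d_\alpha\ge\operatorname{dist}(\cdot,F)>0$, and $d_\alpha$ does
not increase when $\Omega$ is replaced by an open subset.

The capacity of a compact set relative to $\Omega$ can be computed with cutoffs
equal to $1$ on that set. Maz'ya's criterion \cite[Theorem~8.5]{MazyaLectures}
(see also \cite[Lemma~2.10]{CXYYZ}) therefore takes the following form.

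\begin{lemma}\label{lem:mazya}
Let $V:\Omega\to[0,\infty]$ be measurable and $M\in(0,\infty)$. If
$\int_{\{f=1\}}V\dd x\le M\E(f)$ for every cutoff $f$ in $\Omega$, then
$\int_\Omega Vu^2\dd x\le4M\E(u)$ for every $u\in C_{\rm c}^\infty(\Omega)$.
\end{lemma}

Let $\mathcal G:=\int_0^\infty P_t\dd t$, which is convolution with
$\kappa_n^{-1}|\cdot|^{2-n}$.

\begin{lemma}\label{lem:classical}
Let $K\subset\R^n$ be compact, and let $U_K(y)$ be the probability that Brownian
motion started at $y$ meets $K$ at a positive time.
\begin{itemize}
\item[\rm(i)] $U_K=\mathcal G\mu_K$ for a nonnegative measure $\mu_K$ on $K$ of
mass $\capa(K)$, and $U_K=1$ almost everywhere on $K$.
\item[\rm(ii)] $|K|\le\capa(K)\sup\mathcal G\one_K$.
\item[\rm(iii)] $\Theta(x,r)\ge|F\cap B(x,r)|/|B(x,r)|$ for all $x\in\Omega$ and
$r\in(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), see \cite[Chapter~3]{PortStone}. It gives
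$|K|=\int_KU_K\dd y=\int\mathcal G\one_K\dd\mu_K$, and hence (ii). Item (iii)
follows from the isocapacitary inequality
$\capa(K)\ge\kappa_n(|K|/\omega_n)^{1-2/n}$ (see \cite[Chapter~11]{LiebLoss}),
because $a^{1-2/n}\ge a$ for $a\in[0,1]$.
\end{proof}

\subsection{A reflection bound}\label{s2.2}

\begin{lemma}\label{lem:kelvin}
Let $v\in H_0^1(\Omega)$, $g:=1-v$, $x\in\Omega$, $t\in(0,\infty)$, and
$r:=\sqrt{2nt}$. Then
\begin{align}\label{eq:kelvin}
\Theta(x,r)\le\mathsf S_t(g^2)(x)+\frac{4t}{n-2}\mathsf B_t(|\nabla g|^2)(x).
\end{align}
If $n\le7$, then also, with an absolute constant $C_0\in[1,\infty)$,
\begin{align}\label{eq:lowdim}
\Theta(x,r)\le C_0\left[P_t(g^2)(x)+tP_t(|\nabla g|^2)(x)\right].
\end{align}
\end{lemma}

\begin{proof}
Both right-hand sides depend continuously on $v\in H^1(\R^n)$. We may therefore
assume that $v\in C_{\rm c}^\infty(\Omega)$, so that $g=1$ on $F$. By translation
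and scaling, we may also assume that $B:=B(x,r)$ is the unit ball.

Let $\widetilde g:=g$ on $\overline B$, and let
$\widetilde g(y):=|y|^{2-n}g(y/|y|^2)$ outside $B$. Write $y=\theta/\sigma$ with
$\theta\in\partial B$ and $\sigma\in(0,1)$. Then
\begin{align*}
\int_{\R^n\setminus B}|\nabla\widetilde g|^2\dd y
&=\int_{\partial B}\int_0^1\sigma^{n-3}
\left\{[(n-2)g+\sigma\partial_\sigma g]^2+|\nabla_\theta g|^2\right\}\dd\sigma\dd\theta\\
&=\int_B|\nabla g|^2\dd y+(n-2)\int_{\partial B}\int_0^1
\partial_\sigma(\sigma^{n-2}g^2)\dd\sigma\dd\theta,
\end{align*}
where $g=g(\sigma\theta)$. The function $\widetilde g$ is Lipschitz, equals $1$ on
$F\cap\overline B$, and is $O(|y|^{2-n})$ at infinity. Cutting it off at a radius
that tends to infinity gives
\begin{align*}
\capa(F\cap\overline B)\le\E(\widetilde g)
=2\int_B|\nabla g|^2\dd y+(n-2)\int_{\partial B}g^2\dd\theta.
\end{align*}
Division by $\kappa_n$ yields \eqref{eq:kelvin}.

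For \eqref{eq:lowdim}, use the test function $\zeta g$ with
$\zeta(y):=1\wedge(2-|y|)_+$. Its energy is at most
$2\int_{2B}(g^2+|\nabla g|^2)\dd y$. For $n\le7$, the heat kernel at time $1/(2n)$
is bounded below on $2B$ by an absolute constant.
\end{proof}

\section{Dimension-free estimates for heat semigroups}\label{sec:heat}

This section provides the spectral, maximal, and Fourier estimates used for the
upper bound.

\subsection{Dyadic sums and sets that lose heat quickly}

For open $U\subset\R^n$, let $Q_s^U:=1\wedge(sA_U)$, defined by the spectral
theorem, and let $Q_s:=Q_s^{\R^n}$. For $\lambda\in[0,\infty)$ and
$\Lambda\in(0,\infty)$, summing geometric series gives
\begin{align*}
\sum_{s\in\D}\frac{(1\wedge s\lambda)^2}{s}\le4\lambda
\quad\text{and}\quad
\sum_{s\in\D,\ s\lambda>\Lambda}\frac1s\le\frac{2\lambda}\Lambda.
\end{align*}
Hence, for $f\in H_0^1(U)$,
\begin{align}\label{eq:sums}
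\sum_{s\in\D}\frac{\|Q_s^Uf\|_2^2}s\le4\E(f)
\quad\text{and}\quad
\sum_{s\in\D}\frac{\|\one_{(\Lambda,\infty)}(sA_U)f\|_2^2}s\le\frac2\Lambda\E(f).
\end{align}
The spectral theorem also gives
\begin{align}\label{eq:Q}
\|f-P_s^Uf\|_2\le\|Q_s^Uf\|_2
\quad\text{and}\quad
s\|A_UP_s^Uf\|_2\le\|Q_s^Uf\|_2.
\end{align}

The next proposition gains a logarithm on sets that retain little of their own
heat.

\begin{proposition}\label{prop:sparse}
Let $U\subset\R^n$ be open, $T\in[1,\infty)$, and $\eta\in(0,1)$. For each
$s\in\D$, let $E_s\subset U$ be measurable with $P^U_{Ts}\one_{E_s}\le\eta$ on
$E_s$. Then
\begin{align}\label{eq:schur}
\left\|\one_{E_s}P^U_{Ts/2}\right\|_{L^2\to L^2}\le\sqrt\eta
\end{align}
and, for all $b\in(0,T]$ and $f\in H_0^1(U)$,
\begin{align}\label{eq:sparse}
\sum_{s\in\D}\frac1s\int_{E_s}\left|f-P^U_{bs}f\right|^2\dd x
\le\frac{16T^2}{\log(1/\eta)}\E(f).
\end{align}
\end{proposition}

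\begin{proof}
The operator $\one_{E_s}P^U_{Ts}\one_{E_s}$ has a symmetric nonnegative kernel
whose integral in either variable is at most $\eta$. By Schur's test, its norm is
at most $\eta$. It is the product of $\one_{E_s}P^U_{Ts/2}$ and its adjoint, so
\eqref{eq:schur} follows.

Let $\Lambda:=\frac12\log(1/\eta)$, $g:=f-P_{bs}^Uf$, and
$g_0:=\one_{[0,\Lambda]}(TsA_U)g$. We can write $g_0=P^U_{Ts/2}g_1$ with
\begin{align*}
\|g_1\|_2\le e^{\Lambda/2}\|g\|_2\le\eta^{-1/4}T\|Q_s^Uf\|_2.
\end{align*}
Thus $\|\one_{E_s}g_0\|_2\le\eta^{1/4}T\|Q_s^Uf\|_2$ by \eqref{eq:schur}.
Moreover, $\|g-g_0\|_2\le\|\one_{(\Lambda/T,\infty)}(sA_U)f\|_2$. By
\eqref{eq:sums}, the left-hand side of \eqref{eq:sparse} is at most
$(8T^2\sqrt\eta+4T/\Lambda)\E(f)$. Since $\sqrt\eta\log(1/\eta)\le1$, this proves
\eqref{eq:sparse}.
\end{proof}

\subsection{Maximal estimates and hypercontractivity}

\begin{lemma}\label{lem:sup}
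Let $s\in(0,\infty)$, and let $R$ be continuous on $[s,2s]\times\R^n$ with
$R(t,\cdot)\in L^2(\R^n)$ for each $t$. Suppose that the spatial Fourier transform
$\widehat R(t,\xi)$ is $C^1$ in $t$ and that
$|\widehat R(t,\xi)|+t|\partial_t\widehat R(t,\xi)|\le M(\xi)$ with $M\in L^2(\R^n)$.
Then $\|\sup_{t\in[s,2s]}|R(t,\cdot)|\|_2\le2\|M\|_2$.
\end{lemma}

\begin{proof}
The map $t\mapsto R(t,\cdot)$ is $C^1$ into $L^2$. By continuity, the supremum
may be taken over rational $t$. It is therefore at most
$|R(s,\cdot)|+\int_s^{2s}|\partial_tR(t,\cdot)|\dd t$ almost everywhere. Now apply
Minkowski's inequality and Plancherel's theorem.
\end{proof}

Let $\mathcal M_sh:=\sup_{t\in[s,2s]}|P_th|$. The following theorem is proved in
\cite[Sections~3 and~4]{LDT} for $s=1$, and the general case follows by scaling.

\begin{theorem}[\cite{LDT}]\label{thm:weak}
There exists an absolute constant $C$ such that, in every dimension $n$, for all
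$s,\lambda\in(0,\infty)$ and $h\in L^1(\R^n)$,
\begin{align*}
|\{x\in\R^n:\mathcal M_sh(x)>\lambda\}|\le\frac C\lambda\|h\|_1.
\end{align*}
\end{theorem}

We also need Nelson's hypercontractivity theorem \cite{Nelson}, in the following
form.

\begin{lemma}\label{lem:nelson}
Let $z$ be a bounded nonnegative Borel function on $\R^n$, let
$t,\sigma\in(0,\infty)$, and let $q\in[2,2+\sigma/t]$. Then
$P_t[(P_\sigma z)^q]\le[P_{t+\sigma}(z^2)]^{q/2}$ on $\R^n$.
\end{lemma}

\begin{proof}
Fix $x$, and let $a:=\sqrt{t/(t+\sigma)}$ and
$\varphi(\xi):=z(x+\sqrt{2(t+\sigma)}\,\xi)$. With $\xi'$ a standard Gaussian vector,
\begin{align*}
P_\sigma z\left(x+\sqrt{2t}\,\xi\right)=\mathbb E\,\varphi\left(a\xi+\sqrt{1-a^2}\,\xi'\right).
\end{align*}
Since $a^2\le1/(q-1)$, Nelson's theorem bounds the Gaussian $L^q$ norm of this
function of $\xi$ by the Gaussian $L^2$ norm of $\varphi$.
\end{proof}

\subsection{Spherical and Gaussian means}

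Let $j_N(z)$ be the mean of $e^{iz\theta_1}$ over the unit sphere of $\R^N$, that is,
$j_N(z)=\Gamma(\frac N2)(\frac2z)^{N/2-1}J_{N/2-1}(z)$. The Bessel recurrences read
\begin{align}\label{eq:bessel}
j_N'(z)=-\frac zNj_{N+2}(z)
\quad\text{and}\quad
j_N(z)-j_{N+2}(z)=-\frac{z^2}{N(N+2)}j_{N+4}(z).
\end{align}
For $k\in\{0,1,2\}$, let $m_k(y):=j_{n+2k}(\sqrt{2ny})$. The operators
$\mathsf S_t$ and $\mathsf B_t$ have the Fourier multipliers $m_0(t|\xi|^2)$ and
$m_1(t|\xi|^2)$, respectively.

\begin{lemma}\label{lem:mult}
Let $n\ge8$ and $D(y):=e^{-y}-m_0(y)$. Then, for all $y\in[0,\infty)$,
\begin{align*}
|m_1(y)|+|m_1'(y)|\lesssim\frac1{(1+y)^2}
\quad\text{and}\quad
|D(y)|+y|D'(y)|\lesssim\frac{1\wedge y}n.
\end{align*}
\end{lemma}

\begin{proof}
Let $k\in\{1,2\}$ and $N:=n+2k-8$, so that $N\ge2$ and $N\sim n$. Four
applications of the first identity in \eqref{eq:bessel} give
\begin{align*}
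j_{N+8}=N(N+2)(N+4)(N+6)\left(z^{-1}\partial_z\right)^4j_N.
\end{align*}
Here $(z^{-1}\partial_z)^4=\sum_{i=1}^4c_iz^{i-8}\partial_z^i$ with absolute
coefficients $c_i$. The spherical mean of $\theta_1^4$ is $3/[N(N+2)]$, so
$|j_N^{(i)}|\lesssim n^{-i/2}$ for $i\le4$. Hence
$|j_{N+8}(z)|\lesssim\sum_{i=1}^4(n/z^2)^{4-i/2}$. Together with $|m_k|\le1$, this
gives $|m_k(y)|\lesssim(1+y)^{-2}$. Since $m_1'=-\frac n{n+2}m_2$, the first
estimate follows.

By \eqref{eq:bessel}, $m_0'=-m_1$ and $m_0-m_1=-\frac{2y}{n+2}m_2$. Therefore
\begin{align*}
|D'(y)+D(y)|=\frac{2y}{n+2}|m_2(y)|\lesssim\frac1{n(1+y)}.
\end{align*}
Since $D(0)=0$, we obtain
\begin{align*}
|D(y)|\lesssim\frac1n\int_0^y\frac{e^{b-y}}{1+b}\dd b\lesssim\frac{y\wedge y^{-1}}n.
\end{align*}
The last two displays give $|D'(y)|\lesssim[n(1+y)]^{-1}$, and the second estimate
follows.
\end{proof}

\section{Absorption, Gaussian volume, and the upper bound}\label{sec:upper}

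We prove Theorems~\ref{thm:quantile} and~\ref{thm:gauss}, estimate the Gaussian
term in \eqref{eq:gauss}, and then deduce Theorem~\ref{thm:main}(i).

\subsection{High absorption quantiles}

\begin{proof}[Proof of Theorem~\ref{thm:quantile}]
Let $E_s:=\{x\in\Omega:\tau_p(x)<s\}$. This set is Borel, being the union of the
sets $\{x\in\Omega:P_t^\Omega\one(x)\le1-p\}$ over rational $t\in(0,s)$. We have
$1/\tau_p\le\sum_{s\in\D}s^{-1}\one_{E_s}$, and $P_s^\Omega\one\le1-p$ on $E_s$.
If $f$ is a cutoff, then $f-P_s^\Omega f\ge p$ on $E_s\cap\{f=1\}$.
Proposition~\ref{prop:sparse}, with $U=\Omega$, $T=b=1$, and $\eta=1-p$, gives
\begin{align*}
\int_{\{f=1\}}\frac{\mathrm dx}{\tau_p(x)}
\le\frac1{p^2}\sum_{s\in\D}\frac1s\int_{E_s}\left|f-P_s^\Omega f\right|^2\dd x
\le\frac{16}{p^2\log\frac1{1-p}}\E(f).
\end{align*}
Now apply Lemma~\ref{lem:mazya}.
\end{proof}

The next lemma is a version of \cite[Theorem~1.2]{CXYYZ} that loses only an
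exponentially small fraction of the capacity ratio.

\begin{lemma}\label{lem:kill}
Let $\alpha\in(0,1]$ and $p:=(1-e^{-n})\alpha$. Then $\tau_p\le2e^7d_\alpha^2/n$
on $\Omega$.
\end{lemma}

\begin{proof}
Let $K:=\overline{F\cap B(x,r)}$, $t:=2e^7r^2/n$, and $m:=\frac n2-1\ge\frac n6$.
Lemma~\ref{lem:classical}(i) gives
\begin{align}\label{eq:hit}
U_K(x)\ge\Theta(x,r)
\end{align}
and
\begin{align*}
P_tU_K(x)\le\capa(K)\int_t^\infty(4\pi\sigma)^{-n/2}\dd\sigma
=\frac{\Theta(x,r)}{\Gamma(m+1)}\left(\frac{r^2}{4t}\right)^m.
\end{align*}
Since $\Gamma(m+1)\ge(m/e)^m$ and $er^2/(4tm)\le e^{-6}$, the last expression is
at most $e^{-n}\Theta(x,r)$. By the Markov property, $P_tU_K(x)$ is the
probability of meeting $K$ after time $t$. As $K\subset F$, it follows that
\begin{align*}
\mathbb P_x(\tau_\Omega\le t)\ge U_K(x)-P_tU_K(x)\ge(1-e^{-n})\Theta(x,r).
\end{align*}
Thus $\tau_p(x)\le t$ whenever $\Theta(x,r)\ge\alpha$. Take the infimum over such $r$.
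\end{proof}

\subsection{From capacity to Gaussian volume}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Fix $s\in\D$ and let $w:=P_s^\Omega f$. Then $w\in\operatorname{Dom}(A_\Omega)$ and
$0\le w\le1$. Let $v:=1\wedge4w\in H_0^1(\Omega)$ and $g:=1-v$, so that
$g^2\le\one_{F_s}$. For $a\in[0,\infty)$, define
\begin{align*}
\Phi(a):=1-(1-4a)_+^2
\quad\text{and}\quad
\Psi(a):=\int_0^a(1\wedge4b)\dd b.
\end{align*}
Both functions vanish at $0$ and are $8$-Lipschitz. We have
\begin{align*}
g^2=1-\Phi(w),\qquad\nabla\Psi(w)=v\nabla w,\qquad|\nabla g|^2=4\nabla v\cdot\nabla w.
\end{align*}
For every $\varphi\in C_{\rm c}^\infty(\R^n)$, the product $\varphi v$ belongs to
$H_0^1(\Omega)$, and so
$\int\nabla w\cdot\nabla(\varphi v)\dd x=\int\varphi vA_\Omega w\dd x$. This says that
\begin{align}\label{eq:identity}
|\nabla g|^2=4\left[\Delta\Psi(w)+vA_\Omega w\right]
\end{align}
in the sense of distributions on the whole of $\R^n$.

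Suppose first that $n\ge8$. For $t\in[s,2s]$, let
\begin{align*}
R(t,\cdot):=(P_t-\mathsf S_t)\Phi(w)+\frac{4t}{n-2}\mathsf B_t(|\nabla g|^2).
\end{align*}
Since $\mathsf S_t(g^2)=P_t(g^2)+(P_t-\mathsf S_t)\Phi(w)$, inequality
\eqref{eq:kelvin} gives
\begin{align*}
\Theta\left(x,\sqrt{2nt}\right)\le P_t\one_{F_s}(x)+R(t,x).
\end{align*}
Hence \eqref{eq:gauss} holds with $e_s:=\sup_{t\in[s,2s]}|R(t,\cdot)|$. The function
$R$ is continuous, because $|\nabla g|^2\in L^1$, $\Phi(w)\in H^1$, and
translations, dilations, and traces act continuously on $H^1$. With $y:=t|\xi|^2$,
identity \eqref{eq:identity} gives
\begin{align*}
\widehat R(t,\xi)=D(y)\widehat{\Phi(w)}(\xi)
+\frac{16}{n-2}m_1(y)\left[-y\widehat{\Psi(w)}(\xi)+t\,\widehat{vA_\Omega w}(\xi)\right].
\end{align*}
By Lemma~\ref{lem:mult},
\begin{align}\label{eq:Rhat}
|\widehat R|+t|\partial_t\widehat R|\lesssim\frac1n\left[(1\wedge s|\xi|^2)
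\left(|\widehat{\Phi(w)}|+|\widehat{\Psi(w)}|\right)+s|\widehat{vA_\Omega w}|\right].
\end{align}

If $n\le7$, let $R(t,\cdot):=C_0tP_t(|\nabla g|^2)$ instead, and define $e_s$ in the
same way. Then \eqref{eq:gauss} follows from \eqref{eq:lowdim}. Now
$\widehat R=4C_0e^{-y}[-y\widehat{\Psi(w)}+t\,\widehat{vA_\Omega w}]$, so
\eqref{eq:Rhat} holds again.

In both cases, Lemma~\ref{lem:sup} gives
\begin{align*}
n\|e_s\|_2\lesssim\|Q_s\Phi(w)\|_2+\|Q_s\Psi(w)\|_2+s\|A_\Omega w\|_2.
\end{align*}
Replacing $w$ by $f$ changes each of the first two terms by at most $8\|f-w\|_2$.
By \eqref{eq:Q},
\begin{align*}
n\|e_s\|_2\lesssim\|Q_s\Phi(f)\|_2+\|Q_s\Psi(f)\|_2+\|Q_s^\Omega f\|_2.
\end{align*}
The functions $\Phi(f)$ and $\Psi(f)$ do not depend on $s$ and have energy at most
$64\E(f)$. Thus \eqref{eq:error} follows from \eqref{eq:sums}.
\end{proof}

\subsection{Level sets of the Gaussian volume}

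\begin{proposition}\label{prop:volume}
Let $f$ be a cutoff in $\Omega$, let $F_s$ be as in \eqref{eq:Fs}, and let
$\beta\in(0,4^{-12}]$. Then
\begin{align*}
\sum_{s\in\D}\frac1s\left|\left\{x:f(x)=1,\ \mathcal M_s\one_{F_s}(x)\ge\beta\right\}\right|
\lesssim\frac{\E(f)}{\beta\log(1/\beta)}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\eta:=\beta^{1/12}\le\frac14$ and $T:=22$. For $s\in\D$, let
$w_s:=P_s^\Omega f$, $z_s:=1-w_s$, and $\rho_s:=P_{Ts}z_s$. Define
\begin{align*}
E_s:=F_s\cap\{\rho_s\le\eta\}
\quad\text{and}\quad
N_s:=\{f=1\}\cap\{\mathcal M_s\rho_s>\eta^4\}.
\end{align*}

\emph{Step 1: reduction to $E_s$ and $N_s$.}
Let $f(x)=1$, $x\notin N_s$, and $t\in[s,2s]$. Since $Ts/t\ge11$ and $z_s^2\le z_s$,
Lemma~\ref{lem:nelson} with $q=13$ gives
\begin{align*}
P_t\one_{\{\rho_s>\eta\}}(x)\le\eta^{-13}P_t(\rho_s^{13})(x)
\le\eta^{-13}[P_t\rho_s(x)]^{13/2}\le\eta^{13}\le\frac\beta4.
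\end{align*}
If also $\mathcal M_s\one_{F_s}(x)\ge\beta$, then
$\mathcal M_s\one_{E_s}(x)>\beta/2$. By Theorem~\ref{thm:weak},
\begin{align}\label{eq:split}
\left|\left\{f=1,\ \mathcal M_s\one_{F_s}\ge\beta\right\}\right|
\lesssim|N_s|+\frac{|E_s|}\beta.
\end{align}

\emph{Step 2: the sets $N_s$.}
On $\{f=1\}$, the function $P_t\rho_s$ coincides with
\begin{align*}
R(t,\cdot):=(f-P_{t+Ts}f)+P_{t+Ts}(f-w_s).
\end{align*}
For $t\in[s,2s]$, we have
$|\widehat R|+t|\partial_t\widehat R|\lesssim(1\wedge s|\xi|^2)|\widehat f|+|\widehat f-\widehat{w_s}|$.
Chebyshev's inequality, Lemma~\ref{lem:sup}, \eqref{eq:Q}, and \eqref{eq:sums} give
\begin{align}\label{eq:N}
\sum_{s\in\D}\frac{|N_s|}s\lesssim\eta^{-8}\E(f)=\beta^{-2/3}\E(f)
\lesssim\frac{\E(f)}{\beta\log(1/\beta)}.
\end{align}

\emph{Step 3: the sets $E_s$.}
On $E_s$ we have $z_s>\frac34$ and $\rho_s\le\frac14$. Hence, on $E_s$,
\begin{align}\label{eq:three}
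\frac12\le z_s-\rho_s=\left(f-P_s^\Omega f\right)-(f-P_{Ts}f)-P_{Ts}(f-w_s).
\end{align}
Moreover, $\one_{E_s}\le2z_s$, and so
\begin{align*}
P^\Omega_{Ts}\one_{E_s\cap\Omega}\le P_{Ts}\one_{E_s}\le2\rho_s\le2\eta
\quad\text{on }E_s.
\end{align*}
Thus Proposition~\ref{prop:sparse} applies, with $2\eta$ in place of $\eta$, both
to the sets $E_s\cap\Omega$ in $\Omega$ and to the sets $E_s$ in $\R^n$.

The first term on the right of \eqref{eq:three} vanishes outside $\Omega$ and is
controlled by \eqref{eq:sparse} with $U=\Omega$ and $b=1$. The second is
controlled by \eqref{eq:sparse} with $U=\R^n$ and $b=T$. By \eqref{eq:schur} and
\eqref{eq:Q}, the norm of the third in $L^2(E_s)$ is at most
$\sqrt{2\eta}\,\|Q_s^\Omega f\|_2$. Since $2\eta\le\beta^{1/24}$, we conclude that
\begin{align}\label{eq:E}
\sum_{s\in\D}\frac{|E_s|}s\lesssim\left[\frac1{\log\frac1{2\eta}}+\eta\right]\E(f)
\lesssim\frac{\E(f)}{\log(1/\beta)}.
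\end{align}
Inserting \eqref{eq:N} and \eqref{eq:E} into \eqref{eq:split} proves the proposition.
\end{proof}

\subsection{The capacitary Hardy inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\alpha_0:=4^{-12}$.

Suppose first that $\alpha\in(0,\alpha_0]$. Let $f$ be a cutoff, let $e_s$ be as in
Theorem~\ref{thm:gauss}, and let $\beta:=\alpha/(2C_0)$. If $d_\alpha(x)<\infty$,
choose $r<2d_\alpha(x)$ with $\Theta(x,r)\ge\alpha$, and then $s\in\D$ with
$r^2/(2n)\in[s,2s]$. Then $d_\alpha(x)^{-2}\le2/(ns)$. By \eqref{eq:gauss}, either
$e_s(x)\ge\alpha/2$ or $\mathcal M_s\one_{F_s}(x)\ge\beta$. From \eqref{eq:error}
and Proposition~\ref{prop:volume}, we obtain
\begin{align*}
\int_{\{f=1\}}\frac{\mathrm dx}{d_\alpha(x)^2}
&\le\frac2n\sum_{s\in\D}\frac1s\left[\frac{4\|e_s\|_2^2}{\alpha^2}
+\left|\left\{f=1,\ \mathcal M_s\one_{F_s}\ge\beta\right\}\right|\right]\\
&\lesssim\left[\frac1{n^3\alpha^2}+\frac1{n\alpha L(\alpha)}\right]\E(f).
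\end{align*}
Lemma~\ref{lem:mazya} gives the assertion in this case.

Now suppose that $\alpha\in(\alpha_0,1]$, and let $p:=(1-e^{-n})\alpha\ge\alpha_0/2$.
Since $1-p\le2\max\{1-\alpha,e^{-n}\}$, we have
\begin{align*}
n\wedge L(\alpha)\le\log\frac1{1-p}+\log\frac2{\alpha_0}\lesssim\log\frac1{1-p}.
\end{align*}
Lemma~\ref{lem:kill} and Theorem~\ref{thm:quantile} then give
\begin{align*}
\HH_n(\alpha)\lesssim\frac1{n[n\wedge L(\alpha)]}\le h_n(\alpha),
\end{align*}
as required.
\end{proof}

\begin{remark}\label{rem:input}
Theorem~\ref{thm:weak} enters only in \eqref{eq:split}. One may use there the
classical bound $\|\sup_t|P_th|\|_q\le\frac q{q-1}\|h\|_q$
(see \cite[Chapter~IV]{Stein}) with $q:=1+1/\log(1/\beta)$. This costs a factor
$\log(1/\beta)$ and yields
\begin{align*}
\HH_n(\alpha)\lesssim\frac1{n^3\alpha^2}+\frac1{n\alpha}.
\end{align*}
So Theorem~\ref{thm:main}(i) does not depend on Theorem~\ref{thm:weak} when
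$\alpha\le n^{-2}$ or $\alpha>\alpha_0$. Theorems~\ref{thm:quantile}
and~\ref{thm:gauss} and Sections~\ref{sec:lower} and~\ref{sec:further} do not
depend on it either.
\end{remark}

\section{Three families of absorbers and the lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}(ii). All the examples are
products of a set in $\R^k$ with $\R^{n-k}$, and we begin with the reductions
that allow this.

\begin{lemma}\label{lem:reduce}
Let $k\in\{1,\dots,n\}$ and $r_k:=\sqrt{e^3n/k}$.
\begin{itemize}
\item[\rm(i)] $\HH_n(\alpha)$ is unchanged if only bounded connected open sets
are allowed in \eqref{eq:H}.
\item[\rm(ii)] Let $U\subset\R^k$ be open and $\Omega:=U\times\R^{n-k}$. Then
$d_\alpha$ is a function of $y\in U$ alone, and
$\int_Uv^2d_\alpha^{-2}\dd y\le\HH_n(\alpha)\int_U|\nabla v|^2\dd y$ for all
$v\in H_0^1(U)$.
\item[\rm(iii)] Let $\nu$ be the projection to $\R^k$ of the uniform probability
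measure on $B(0,r_k)\subset\R^n$. Then every ball of radius $1$ in $\R^k$ has
$\nu$-measure at most $e^{-k}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Intersect $\Omega$ with an open ball containing the support of $u$. This
support meets finitely many components of the intersection. On one of them, the
quotient of the two integrals in \eqref{eq:H} is at least the original quotient.
Replacing $\Omega$ by that component does not increase $d_\alpha$.

(ii) For $v\in C_{\rm c}^\infty(U)$ and $k<n$, apply \eqref{eq:H} to
$v(y)\chi(z/R)$ with a nonzero $\chi\in C_{\rm c}^\infty(\R^{n-k})$, and let
$R\to\infty$. Fatou's lemma extends the inequality to $H_0^1(U)$.

(iii) The density of $\nu$ is at most $\omega_{n-k}/(\omega_nr_k^k)$, where
$\omega_0:=1$. For $k<n$, the unit ball of $\R^n$ contains the product of the balls
of radii $\sqrt{k/n}$ in $\R^k$ and $\sqrt{1-k/n}$ in $\R^{n-k}$. Since
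$(1-k/n)^{n-k}\ge e^{-k}$, this gives
$\omega_k\omega_{n-k}/\omega_n\le(en/k)^{k/2}$, which is also true for $k=n$. The
measure in question is therefore at most $[en/(kr_k^2)]^{k/2}=e^{-k}$.
\end{proof}

We write $L:=L(\alpha)$ in the rest of this section.

\begin{lemma}[Tubes]\label{lem:tube}
For every $\alpha\in(0,1]$, $\HH_n(\alpha)\gtrsim\frac1{nL}+\frac1{n^2}$.
\end{lemma}

\begin{proof}
Let $U$ be the unit ball of $\R^k$ and $v(y):=1-|y|$. Then
\begin{align*}
\frac{\int_Uv^2\dd y}{\int_U|\nabla v|^2\dd y}=\frac2{(k+1)(k+2)}\ge\frac1{3k^2}.
\end{align*}
Take $k=n$ first. If $r>1+|x|$, then $\overline{F\cap B(x,r)}$ contains
$\partial B(x,r)$, which has the same capacity as the ball. Hence
\begin{align}\label{eq:ball}
d_\alpha(x)\le1+|x|\le2,
\end{align}
and $\HH_n(\alpha)\ge1/(12n^2)$. This proves the lemma when $L>n$.

If $L\le n$, take $k:=\lceil L\rceil\le2L$. By Lemmas~\ref{lem:classical}(iii) and
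\ref{lem:reduce}(iii), $\Theta(x,r_k)\ge1-e^{-k}\ge\alpha$ for all
$x\in U\times\R^{n-k}$. Thus $d_\alpha\le r_k$, and Lemma~\ref{lem:reduce}(ii) gives
$\HH_n(\alpha)\ge1/(3k^2r_k^2)\gtrsim1/(nL)$.
\end{proof}

\begin{lemma}[Poisson obstacles]\label{lem:poisson}
If $\alpha\in(0,\frac1{400}]$ and $L\le n$, then $\HH_n(\alpha)\gtrsim\frac1{n\alpha L}$.
\end{lemma}

\begin{proof}
Let $k:=\lceil L\rceil$, so that $e^{-k}\le\alpha$, and let $\beta:=32\alpha$. Take a
Poisson point process in $\R^k$ of intensity $\beta/\omega_k$. Let $E$ be the union
of the closed unit balls centered at its points. Almost surely, $U:=\R^k\setminus E$
is open. With $\nu$ as in Lemma~\ref{lem:reduce}(iii), define
\begin{align*}
Z(y):=\nu(E-y)\quad\text{and}\quad v(y):=1\wedge k\operatorname{dist}(y,E).
\end{align*}
By Lemma~\ref{lem:classical}(iii), $d_\alpha(y)\le r_k$ whenever $y\in U$ and
$Z(y)\ge\alpha$.

Fix $y\in\R^k$. Then $\mathbb EZ(y)=1-e^{-\beta}\ge16\alpha$. For $a,a'\in\R^k$, let
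$\gamma:=|B(a,1)\cap B(a',1)|/\omega_k\in[0,1]$. The covariance of $\one_E(y+a)$ and
$\one_E(y+a')$ equals $e^{-2\beta}(e^{\beta\gamma}-1)\le\beta\gamma$. Integrating in
$a$ and $a'$ against $\nu$, we find that
\begin{align*}
\operatorname{Var}Z(y)\le\frac\beta{\omega_k}\int_{\R^k}\nu(B(b,1))^2\dd b
\le\beta e^{-k}\le32\alpha^2.
\end{align*}
Hence $\mathbb P(Z(y)<\alpha)\le32/225<\frac14$. If $v(y)<1$, then some point of the
process lies within distance $1+1/k$ of $y$. Thus
\begin{align*}
\mathbb P(v(y)<1)\le\beta(1+1/k)^k\le e\beta<\tfrac14.
\end{align*}

Let $\chi\in C_{\rm c}^\infty(\R^k)$. Then $\chi v\in H_0^1(U)$, and
$|\nabla v|\le k\one_{\{v<1\}}$ almost everywhere. By Lemma~\ref{lem:reduce}(ii),
almost surely,
\begin{align*}
\frac1{r_k^2}\int\chi^2\one_{\{v=1,\,Z\ge\alpha\}}\dd y
\le2\HH_n(\alpha)\int\left(k^2\chi^2\one_{\{v<1\}}+|\nabla\chi|^2\right)\mathrm dy.
\end{align*}
Take expectations, and dilate $\chi$ so that $\|\nabla\chi\|_2/\|\chi\|_2\to0$. We
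obtain $1/(2r_k^2)\le2e\beta k^2\HH_n(\alpha)$. Since $r_k^2=e^3n/k$ and $k\le2L$,
the lemma follows.
\end{proof}

The last example has the geometry of \cite[Section~5]{CXYYZ}. To obtain the right
power of $n$, we examine the absorber in a ball whose radius is $\sqrt n$ times the
distance to its axis.

\begin{lemma}[Codimension two]\label{lem:cylinder}
If $\alpha\in(0,\frac1{8en}]$, then $\HH_n(\alpha)\gtrsim\frac1{n^3\alpha^2}$.
\end{lemma}

\begin{proof}
Let $m:=n-2$, $U:=\{y\in\R^2:|y|>1\}$, and $\Omega:=U\times\R^m$. Let $x=(y,0)$ with
$\rho:=|y|\ge e$, and let
\begin{align*}
K:=\left\{(y',z')\in\R^2\times\R^m:|y'|\le1,\ |z'|\le\sqrt m\,\rho\right\}.
\end{align*}
Since $(\rho+1)^2<2\rho^2$, we have $K\subset F\cap B(x,\sqrt n\,\rho)$. The heat
kernel factors over $\R^2\times\R^m$, and $\omega_m\le(2\pi e/m)^{m/2}$. Therefore
\begin{align*}
P_t\one_K\le\left(1\wedge\frac1{4t}\right)\left(1\wedge\frac{e\rho^2}{2t}\right)^{m/2}.
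\end{align*}
Integration in $t$ gives
\begin{align*}
\mathcal G\one_K\le\frac14\left[1+\log(2e\rho^2)+\frac2m\right]\le2\log\rho.
\end{align*}
Also $|K|=\pi\omega_m(\sqrt m\,\rho)^m$ and $\pi\omega_m=n\omega_n/2$. By
Lemma~\ref{lem:classical}(ii),
\begin{align*}
\Theta\left(x,\sqrt n\,\rho\right)\ge\frac{(m/n)^{m/2}}{4m\log\rho}\ge\frac1{4en\log\rho}.
\end{align*}

Let $N:=1/(4en\alpha)\ge2$. We have shown that $d_\alpha(y)\le\sqrt n\,|y|$ whenever
$\log|y|\in[1,N]$. The function $v(y):=(N-|N-\log|y||)_+$ belongs to $H_0^1(U)$ and
satisfies
\begin{align*}
\int_U|\nabla v|^2\dd y=4\pi N
\quad\text{and}\quad
\int_U\frac{v^2}{d_\alpha^2}\dd y\ge\frac{2\pi}n\int_1^N\sigma^2\dd\sigma\ge\frac{\pi N^3}{2n}.
\end{align*}
Lemma~\ref{lem:reduce}(ii) gives $\HH_n(\alpha)\ge N^2/(8n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:reduce}(i), it suffices to prove that
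$\HH_n(\alpha)\gtrsim h_n(\alpha)$. If $\alpha>\frac1{400}$, then
$h_n(\alpha)\lesssim\frac1{nL}+\frac1{n^2}$, and Lemma~\ref{lem:tube} applies.

Suppose that $\alpha\le\frac1{400}$ and $L\le n$. Lemmas~\ref{lem:poisson}
and~\ref{lem:tube} account for the second and third terms of $h_n(\alpha)$. If
$\alpha\le\frac1{8en}$, then Lemma~\ref{lem:cylinder} accounts for the first term.
Otherwise the first term is at most $8e/(n^2\alpha)\le8e/(n\alpha L)$.

Finally, suppose that $\alpha\le\frac1{400}$ and $L>n$. Then
$n\alpha<\alpha\log(2/\alpha)<\frac1{8e}$, so Lemma~\ref{lem:cylinder} applies. The
second and third terms of $h_n(\alpha)$ are both at most
$1/(n^2\alpha)\le1/(n^3\alpha^2)$.
\end{proof}

\section{Scale-integrated weights and full loading}\label{sec:further}

Subsection~\ref{s6.1} applies Theorem~\ref{thm:gauss} to all levels of the capacity
ratio at once. Subsection~\ref{s6.2} treats the endpoint $\alpha=1$.

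\subsection{A scale-integrated weight}\label{s6.1}

The weight $W$ in \eqref{eq:W} is at least $n\int_0^\infty\Theta(x,r)^2r^{-3}\dd r$.
The next theorem therefore contains Hara's inequality for Newtonian capacity
\cite{Hara}, with explicit dependence on the dimension.

\begin{theorem}\label{thm:integrated}
For every open $\Omega\subset\R^n$ and every $u\in C_{\rm c}^\infty(\Omega)$,
\begin{align*}
\int_\Omega W(x)|u(x)|^2\dd x\lesssim\E(u).
\end{align*}
\end{theorem}

\begin{proof}
Let $f$ be a cutoff. Substitute $r=\sqrt{2nt}$ in \eqref{eq:W}, so that
$r^{-3}\dd r=(4nt^2)^{-1}\dd t$. For $a,b\in[0,\infty)$, we have
$\min\{a+b,n^2(a+b)^2\}\le2a+4n^2b^2$. Hence Theorem~\ref{thm:gauss} gives
\begin{align*}
\int_{\{f=1\}}W\dd x\lesssim
\sum_{s\in\D}\int_s^{2s}\int_{\{f=1\}}P_t\one_{F_s}\dd x\,\frac{\mathrm dt}{t^2}+\E(f).
\end{align*}
Now $\one_{F_s}\le\one_{\{f\le1/2\}}+16|f-P_s^\Omega f|^2$. Since $P_t$ preserves
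integrals, the second summand contributes $\lesssim\E(f)$, by \eqref{eq:Q} and
\eqref{eq:sums}.

For the first summand we use the slicing argument of Nguyen \cite{Nguyen}. For
$\xi\in\R^n$, let
\begin{align*}
M_\xi(x):=\sup_{a\in(0,\infty)}\frac{|f(x+a\xi)-f(x)|}a.
\end{align*}
The one-dimensional maximal theorem, applied on lines parallel to $\xi$, gives
$\|M_\xi\|_2\lesssim\|\xi\cdot\nabla f\|_2$. If $f(x)=1$ and
$f(x+\sqrt{2t}\,\xi)\le\frac12$, then $t\ge1/[8M_\xi(x)^2]$. Averaging over a standard
Gaussian vector $\xi$, we obtain
\begin{align*}
\int_{\{f=1\}}\int_0^\infty P_t\one_{\{f\le1/2\}}(x)\,\frac{\mathrm dt}{t^2}\dd x
\le8\,\mathbb E\|M_\xi\|_2^2\lesssim\E(f).
\end{align*}
Lemma~\ref{lem:mazya} finishes the proof.
\end{proof}

\subsection{The exact constant at full loading}\label{s6.2}

\begin{proposition}\label{prop:one}
Let $B$ be the unit ball of $\R^n$. Then
\begin{align*}
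\HH_n(1)=\sup_{0\ne v\in H_0^1(B)}\frac1{\E(v)}\int_B\frac{|v(x)|^2}{(1+|x|)^2}\dd x.
\end{align*}
\end{proposition}

\begin{proof}
The inequality ``$\ge$'' follows from \eqref{eq:ball}. For the converse, by
Lemma~\ref{lem:reduce}(i) and scaling, let $\Omega$ be bounded and connected with
$|\Omega|=\omega_n$.

Suppose that $\Theta(x,r)=1$, and let $K:=\overline{F\cap B(x,r)}$. The function
$U_K$ is harmonic in $\Omega$ and at most $1$, and $U_K(x)=1$ by \eqref{eq:hit}. So
$U_K=1$ on $\Omega$. Since $U_K(y)\le(r/|y-x|)^{n-2}$, we obtain
$\Omega\subset\overline{B(x,r)}$.

Consequently, $\Omega-E\subset B(0,r)$ for every nonempty compact
$E\subset\{d_1<r\}$. The Brunn--Minkowski inequality gives
$|\{d_1<r\}|\le\omega_n(r-1)_+^n$. Thus the symmetric decreasing rearrangement of
$d_1^{-2}\one_\Omega$ is at most $(1+|x|)^{-2}$. For $u\in C_{\rm c}^\infty(\Omega)$,
the rearrangement $u^*$ belongs to $H_0^1(B)$. The Hardy--Littlewood and
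P\'olya--Szeg\H o inequalities (see \cite[Chapters~3 and~7]{LiebLoss}) give
\begin{align*}
\int_\Omega\frac{|u|^2}{d_1^2}\dd x\le\int_B\frac{|u^*|^2}{(1+|x|)^2}\dd x
\quad\text{and}\quad\E(u^*)\le\E(u),
\end{align*}
which proves ``$\le$''.
\end{proof}

\end{document}
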